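# Encoding inductive invariants as first-order barrier certificates: completeness without strict validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Chen, Xue, Zhan and Katoen synthesize polynomial barrier certificates by solving bilinear matrix inequalities (BMIs). Their weak completeness theorem needs an open set of valid parameters, a symbolic check of candidates, and Lie derivatives up to an order that depends on the vector field. We remove these three restrictions. An explicit linear differential operator turns every polynomial inductive invariant that proves safety into a single polynomial satisfying a *first-order* differential inequality. This gives a hierarchy of BMIs, with one sum-of-squares denominator, that is sound and complete without any robustness or compactness assumption. The denominator is necessary: for a quadratic system in three variables, the usual encoding with polynomial multipliers fails in every degree. We also show that Lie derivatives up to order $(d-1)^n+1$ decide invariance for a polynomial of degree $d$ in $n$ variables, under every smooth vector field. This order is optimal up to a factor depending only on $n$.

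**Keywords:** Barrier certificates, Inductive invariants, Bilinear matrix inequalities, Completeness, Łojasiewicz inequality

## 1. Introduction

A standard way to prove that a differential system never reaches an unsafe state is to find a *barrier certificate* [2]. This is a function $B$ whose zero sub-level set contains the initial states, avoids the unsafe states and cannot be left by a trajectory. For computation, the last requirement is usually strengthened to $\mathcal L_fB\le vB$, where the multiplier $v$ is zero [2], a constant [3] or an unknown polynomial [4]. The question is then whether a proof of safety can be lost along the way.

Wang et al. [1] start from a condition that loses nothing. Following Liu, Zhan and Zhao [5], they constrain the Lie derivatives of $B$ up to a *completeness threshold* $N_{B,f}$, which is defined by an ascending chain of ideals. They relax this condition to BMIs and search the parameters of a template by branch-and-bound. Their *weak completeness* theorem [1, Section 6.1] says that the search succeeds, for fine enough partitions and large enough degrees, if the template has a *strictly valid* parameter, that is, an interior point of the set of valid ones.

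Three gaps remain. First, a system can have a polynomial inductive invariant although no template with rational coefficients has a strictly valid parameter. Second, one of the two sum-of-squares (SOS) encodings in [1] is only sufficient and the other is only necessary, so the completeness proof rests on a symbolic check of candidates. Third, the threshold depends on the vector field.

Our contributions are as follows.

- We prove that every polynomial inductive invariant witnessing safety can be regularized into a first-order barrier certificate in the same state variables (Theorem 5).
- We deduce our main result: a first-order BMI hierarchy that is sound and complete, with no strict validity, compactness or posterior check (Theorem 6).
- We identify the optimal flow-independent threshold for degree $d$ and dimension $n$. It lies between $2\lfloor d/2\rfloor^n$ and $(d-1)^n+1$, and it equals $d$ for $d=2,3$ (Theorem 4). It yields an exact encoding and a complete procedure within any given template (Theorems 7 and 8).
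- We show that the sufficient condition of [1] is incomplete, even if strict validity holds and the template may be changed freely (Theorem 9).

These results concern completeness. We make no claim about running time.

*Paper structure.* Section 2 explains the approach on examples and Section 3 collects the tools. Section 4 treats the threshold, Section 5 the regularization and Section 6 the BMI encodings. Section 7 gives examples showing that the results are sharp. Section 8 discusses related work and Section 9 concludes.

## 2. A bird's-eye view

Write $\mathcal LB=\langle\nabla B,f\rangle$ and $\rho(x)=1+\|x\|^2$.

**Example 1 (lotka-volterra-cusp).** Consider
$$
\dot x_1=x_1(x_1-2x_2-4x_3),\qquad \dot x_2=x_2(x_2-2x_1-4x_3),\qquad \dot x_3=-x_3^2 .
$$
Put $R=x_1^2+x_2^2$. The initial set is $\mathcal X_0=\{R+(x_3-1)^2\le 1/16\}$ and the unsafe set is $\mathcal X_u=\{R\ge 1+x_3^2\}$.

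**1) Confirm an inductive invariant.** Let $B_\theta=(1+x_3^2)R-\theta x_3^3$ with $1/2\le\theta\le3/2$. We have
$$
\mathcal LR\le 2R\,(\sqrt{5R}-4x_3),\qquad \mathcal LB_\theta=(1+x_3^2)\mathcal LR-2x_3^3R+3\theta x_3^4 . \tag{1}
$$
On $\mathcal X_0$ we have $(1+x_3^2)R\le 41/256<\theta x_3^3$. On $\{B_\theta\le0\}$ we have $x_3\ge0$ and $R\le\frac34x_3^2$. So this set contains $\mathcal X_0$ and avoids $\mathcal X_u$.

At every zero $x\neq0$ of $B_\theta$, (1) gives $\mathcal LB_\theta\le-\theta x_3^4<0$. The origin is an equilibrium, so $\{B_\theta\le0\}$ is invariant. Hence $(1,1)$ is strictly valid for the template $a_1(1+x_3^2)R-a_2x_3^3$.

**2) Rule out polynomial multipliers.** Nevertheless, no polynomial $V$ that separates $\mathcal X_0$ from $\mathcal X_u$ satisfies $\mathcal LV\le vV$ with a polynomial $v$ (Theorem 9). The sufficient BMIs of [1] are therefore infeasible for every template.

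**3) Bound the growth outside the invariant only.** Let $B=B_1$. Substituting $(1+x_3^2)R=B+x_3^3$ in (1) gives
$$
\mathcal LB\le 2(\sqrt{5R}-4x_3)B+2\sqrt{5R}\,x_3^3-5x_3^4-2x_3^3R .
$$
Where $B\ge0$ we have $-x_3^3\le B$ and $2Rx_3^2\le x_3^4+2B$. Also $2\sqrt{5R}\,x_3^3\le\frac52Rx_3^2+2x_3^4$. Therefore
$$
B\ge0\ \Longrightarrow\ \mathcal LB\le\big(2\sqrt{5R}-8x_3+2R+\tfrac52\big)B\le 9\rho B .
$$
This implication proves invariance. It holds exactly when $q\,(9\rho B-\mathcal LB)-\sigma B$ is SOS for some SOS polynomials $q\ne0$ and $\sigma$. That constraint is still bilinear in $B$ and the multipliers.

**4) Regularize when no such bound holds.** For $\dot x_1=x_2$, $\dot x_2=0$ and $B=x_1^2+x_2^4$, the set $\{B\le0\}$ is invariant, but $\mathcal LB/B$ is unbounded above near the origin. However, $V=\frac1{2!}B+\frac1{3!}\mathcal LB+\frac1{4!}\mathcal L^2B$ satisfies
$$
12\,(6V-\mathcal LV)=(6x_1+x_2)^2+x_2^2+36x_2^4 .
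$$
Theorem 5 shows that a combination of this form always works after a change of time scale.

## 3. Mathematical background

**Systems and safety.** We consider $\dot x=f(x)$ on $\mathbb R^n$, with local flow $\phi_t$. The field $f$ is polynomial, except in Section 4, where it may be any $C^\infty$ field. A set $S$ is *invariant* if $\phi_t(x)\in S$ for all $x\in S$ and all $t\ge0$ for which $\phi_t(x)$ is defined.

The initial set $\mathcal X_0=\{\mathcal I\le0\}$ and the unsafe set $\mathcal X_u=\{\mathcal U\le0\}$ are non-empty and are given by polynomials. They may be unbounded or have empty interior. We write $\Sigma[x]$ for the SOS polynomials.

**Definition 1 (Invariant barrier certificate).** A polynomial $B$ is an *invariant barrier certificate* if $B\le0$ on $\mathcal X_0$, $B>0$ on $\mathcal X_u$, and $\{B\le0\}$ is invariant.

A *template* is a polynomial $B(a,x)$ that is linear in the parameter $a\in\mathbb R^m$. A parameter is *valid* if it gives an invariant barrier certificate.

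**Lie derivatives.** The *consecution condition of order $N$* is
$$
\mathrm{Con}_N(B):\qquad \forall x\ \ \forall i\in\{1,\dots,N\}:\quad B(x)=\mathcal LB(x)=\dots=\mathcal L^{i-1}B(x)=0\ \Longrightarrow\ \mathcal L^iB(x)\le0 .
$$
By Taylor's formula, invariance of $\{B\le0\}$ implies $\mathrm{Con}_N(B)$ for every $N$. For polynomial $f$ the converse holds with $N=N_{B,f}$, the least $N\geq 1$ such that $\mathcal L^{N+1}B$ lies in the ideal generated by $B,\dots,\mathcal L^NB$ [1, 5]. So Definition 1 agrees with the definition in [1].

We use the following published results.

**Theorem 1 (Bony's criterion [6]).** *Let $f$ be locally Lipschitz and let $S$ be closed and not invariant. Then there are $y\notin S$ and a point $p\in S$ nearest to $y$ with $\langle f(p),y-p\rangle>0$.*

**Theorem 2 (Łojasiewicz inequalities).**

1. [7, Corollary 2.6.7] *Let $g,h$ be continuous semi-algebraic functions on a compact semi-algebraic set, with $g^{-1}(0)\subseteq h^{-1}(0)$. Then $|h|^M\le C|g|$ for some $M$ and $C$.*
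2. [7, Proposition 2.6.2] *A continuous semi-algebraic function on a closed semi-algebraic set is bounded by $C\rho^\beta$ for some $C$ and $\beta\in\mathbb N$.*
3. (Gwoździewicz [8]) *If a polynomial $F$ of degree at most $d$ in $n$ variables has a strict local minimum $F(0)=0$, then $F(x)\ge c\|x\|^{(d-1)^n+1}$ near $0$ for some $c>0$.*

**Theorem 3 (Krivine–Stengle Positivstellensatz [7, Section 4.4]).** *Let $K=\{g_1\ge0,\dots,g_s\ge0,\ h_1=\dots=h_t=0\}$. Let $\mathcal P$ be the set of polynomials $\sum_{e\in\{0,1\}^s}\sigma_e\,g_1^{e_1}\cdots g_s^{e_s}+\sum_jv_jh_j$ with $\sigma_e\in\Sigma[x]$ and $v_j\in\mathbb R[x]$.*

1. *$K=\emptyset$ if and only if $-1\in\mathcal P$. The degrees in this representation can be bounded by an explicit function of $n,s,t$ and the degrees of the $g_i,h_j$* [9].
2. *If $g\ge0$ on $K$, then $pg=g^{2l}+p'$ for some $p,p'\in\mathcal P$ and $l\in\mathbb N$.*

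## 4. A flow-independent completeness threshold

In this section $f$ is any $C^\infty$ vector field. We first treat trajectories along which $B$ changes sign.

**Lemma 1 (Generic crossing).** *If some trajectory runs from $\{B<0\}$ to $\{B>0\}$, then $\mathrm{Con}_\mu(B)$ fails, where $\mu$ is the multiplicity of some irreducible factor of $B$.*

*Proof.* Let $P$ be the product of the distinct irreducible factors of $B$. The set $Y_0=\{P=0,\nabla P\ne0\}$ is a smooth hypersurface. As $P$ is square-free, $\{P=0,\nabla P=0\}$ is a finite union of smooth manifolds $Y_1,\dots,Y_s$ of dimension at most $n-2$.

For some $T>0$, the set of $x$ with $B(x)<0<B(\phi_T(x))$ is open and non-empty. By Sard's theorem it contains a common regular value $x$ of the maps $(y,t)\mapsto\phi_{-t}(y)$, defined on open subsets of $Y_i\times\mathbb R$. The trajectory of $x$ then misses $Y_1,\dots,Y_s$ and meets $Y_0$ transversally.

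Thus $P(\phi_t(x))$ has finitely many zeros in $[0,T]$, all simple. At one of them, say $t_0$, the function $B(\phi_t(x))$ passes from negative to positive. Exactly one irreducible factor vanishes there. If $\mu$ is its multiplicity, then $B(\phi_t(x))\sim c\,(t-t_0)^\mu$ with $c>0$. So $\mathrm{Con}_\mu(B)$ fails at $\phi_{t_0}(x)$. ∎

For $d\ge2$, let $\nu(n,d)$ be the least $N$ such that $\mathrm{Con}_N(B)$ implies invariance of $\{B\le0\}$, for all $B$ of degree at most $d$ in $n$ variables and all smooth $f$.

Let $\ell(n,d)$ be the largest order of vanishing of $F(\gamma(t))$ at $t=0$. Here $F$ ranges over the polynomials in Theorem 2(3), and $\gamma$ over the smooth curves with $\gamma(0)=0$ and $\gamma'(0)\ne0$. That theorem gives $\ell(n,d)\le(d-1)^n+1$. Adding $x_{n+1}^2$ to $F$ shows that $\ell$ is non-decreasing in $n$.

**Theorem 4 (Optimal threshold).** *For all $n\ge1$ and $d\ge2$, we have $\nu(n,d)=\max\{d,\ell(n,d)\}$. In particular $\nu(n,2)=2$, $\nu(n,3)=3$, and*
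$$
2\lfloor d/2\rfloor^n\ \le\ \nu(n,d)\ \le\ (d-1)^n+1 .
$$
*The displayed lower bound already holds for polynomial vector fields.*

*Proof.* *Upper bound.* Suppose that $S=\{B\le0\}$ is not invariant, and take $y,p$ from Theorem 1. For some $c>0$ and all small $t>0$,
$$
\operatorname{dist}(\phi_t(p),S)\ge\|y-p\|-\|y-\phi_t(p)\|\ge ct .
$$
Theorem 2(1), applied to $\max\{B,0\}$ and $\operatorname{dist}(\cdot,S)$, gives $B(\phi_t(p))\ge c't^M$ with $c'>0$. Hence $B(p)=0$, and $\mathcal L^jB(p)\ne0$ for some $j$.

If $p$ lies in the closure of $\{B<0\}$, a nearby trajectory runs from $\{B<0\}$ to $\{B>0\}$. Then $\mathrm{Con}_d(B)$ fails by Lemma 1.

Otherwise $B\ge0$ on an open ball $\Omega$ around $p$. Put $Z=\Omega\cap\{B=0\}$, and let $i\ge1$ be the least index such that $\mathcal L^iB$ does not vanish identically on $Z$. The points near which a semi-algebraic set is a smooth manifold are dense in that set. So we can choose such a point $z_0\in Z$ with $\mathcal L^iB(z_0)\ne0$. This value is positive because $B\ge0$ on $\Omega$. Thus $\mathrm{Con}_i(B)$ fails, and it remains to show that $i\le\ell(n,d)$.

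The function $\mathcal L^{i-1}B$ vanishes on $Z$, and its derivative at $z_0$ in the direction $f(z_0)$ is non-zero. So $f(z_0)\notin T_{z_0}Z$. Choose a linear complement $E$ of $T_{z_0}Z$ containing $f(z_0)$, and let $\Pi$ be the projection onto $T_{z_0}Z$ along $E$. The map $z\mapsto\Pi(z-z_0)$ is a local diffeomorphism from $Z$ to $T_{z_0}Z$. Hence $z_0$ is isolated in $Z\cap(z_0+E)$, and the restriction of $B$ to $z_0+E$ has a strict local minimum $0$ at $z_0$.

By the implicit function theorem there is a smooth curve $z(t)\in Z$ with $z(0)=z_0$ and $\Pi(\phi_t(z(t))-z_0)=0$. Differentiation gives $z'(0)=-\Pi f(z_0)=0$. So $\gamma(t)=\phi_t(z(t))$ lies in $z_0+E$ and has $\gamma'(0)=f(z_0)\neq0$. Since $B,\dots,\mathcal L^{i-1}B$ vanish on $Z$, Taylor's formula gives $B(\gamma(t))=O(t^i)$. Therefore $i\le\ell(\dim E,d)\le\ell(n,d)$.

*Lower bound.* The pair $B=x_1^d$, $f=(1,0,\dots,0)$ shows that $\nu\ge d$. Next let $F,\gamma$ attain $\ell=\ell(n,d)$. Choose a smooth $f$ that has $\gamma$ as a trajectory near $t=0$ and is compactly supported in a ball where $0$ is the only zero of $F$. At every zero of $F$, all Lie derivatives of order below $\ell$ vanish. So $\mathrm{Con}_{\ell-1}(F)$ holds, although $\gamma$ leaves $\{F\le0\}$. Hence $\nu\ge\ell$.

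*Explicit values.* Let $e=\lfloor d/2\rfloor$ and take the polynomial of [10, Example 1],
$$
B=\sum_{i=1}^{n-1}(x_{i+1}-x_i^e)^2+x_n^{2e},
$$
with the field $f_1=1$, $f_{i+1}=e\,x_i^{e-1}f_i$. The origin is the only zero of $B$. Its trajectory is $x_i=t^{e^{i-1}}$, along which $B=t^{2e^n}$. This gives the displayed lower bound.

Finally let $d\le3$ and write $F=F_2+F_3$ in homogeneous parts. If $F_2(w)=0$ with $w\ne0$, then $F(tw)=t^3F_3(w)$ is not positive for both signs of $t$. So $F_2$ is positive definite and $\ell(n,d)=2$. ∎

The condition $\mathrm{Con}_1$ alone is unsound in general [11]. For square-free polynomials and initial sets such as balls, it is both sound and complete for safety, with no increase in degree.

**Corollary 1 (First order at the same degree).** *Let $\mathcal X_0$ be the closure of its interior. Call a square-free polynomial $P$ admissible if $P\le0$ on $\mathcal X_0$, $P>0$ on $\mathcal X_u$ and $\mathrm{Con}_1(P)$ holds.*

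1. *If $P$ is admissible, the closure of $\{P<0\}$ is invariant, contains $\mathcal X_0$ and avoids $\mathcal X_u$.*
2. *Every invariant barrier certificate has an admissible factor.*

*Proof.* (1) Every open subset of $\{P\le0\}$ lies in the closure of $\{P<0\}$. This applies to the interior of $\mathcal X_0$. By Lemma 1 it also applies to the image of $\{P<0\}$ under $\phi_t$, for $t\ge0$. Taking closures proves the claim.

(2) Write $B=PQ^2$ with $P$ square-free. Then $P>0$ on $\mathcal X_u$. Also $P\le0$ on the dense subset $\mathcal X_0\cap\{Q\ne0\}$ of $\mathcal X_0$, and hence on $\mathcal X_0$. If $P(x)=0<\mathcal LP(x)$, then for some $t>0$ the map $\phi_t$ sends a non-empty open subset of $\{P<0\}$ into $\{P>0\}$. Some point of this subset has $Q\ne0$ both at time $0$ and at time $t$. This contradicts the invariance of $\{B\le0\}$. ∎

## 5. Regularizing invariants via averaging

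From now on $f$ is polynomial, and no regularity of $\mathcal X_0$ is assumed.

### 5.1. First-order barrier-certificate condition

**Definition 2 (First-order barrier certificate).** A polynomial $V$ is a *first-order barrier certificate* if, for some $\kappa>0$ and $k\in\mathbb N$,

1. (initial): $V\le0$ on $\mathcal X_0$;
2. (growth): $\mathcal LV\le\kappa\rho^kV$ on $\{V\ge0\}$;
3. (separation): $V>0$ on $\mathcal X_u$.

The growth condition follows from $\mathcal LV\le vV$ for any polynomial $v$. So Definition 2 covers the multiplier conditions of Section 1 and the sufficient condition of [1].

**Lemma 2 (Soundness).** *Every first-order barrier certificate is an invariant barrier certificate.*

*Proof.* If a trajectory leaves $\{V\le0\}$, then $V=0$ at some time $t_0$ and $V>0$ on an interval $(t_0,t_1]$. But $V\exp(-\int_{t_0}^t\kappa\rho^k)$ is non-increasing on $[t_0,t_1]$, a contradiction. ∎

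### 5.2. Averaging along trajectories

Say that $h:[0,1]\to\mathbb R$ *rises* if $h(s)<0<h(s')$ for some $s<s'$. An invariant barrier certificate never rises along a trajectory, but its zeros may be degenerate. We remove the degeneracy with the weighted average
$$
\Lambda\pi=\int_0^1(1-s)\,\pi(s)\,ds=\sum_{j\ge0}\frac{\pi^{(j)}(0)}{(j+2)!},\qquad \pi\in\mathbb R[s].
$$
Put $\|\pi\|=\max_j|\pi^{(j)}(0)|$. The next lemma is a stable form of a classical variation-diminishing argument [12].

**Lemma 3 (Averaging).** *For every $N$ there is $c\in(0,1]$ with the following property. Let $\pi\in\mathbb R[s]$ have degree at most $N$, and let $|h-\pi|\le c\|\pi\|$ on $[0,1]$.*

1. *If $h\ge0$ on $[0,1]$, then $\Lambda\pi\ge c\|\pi\|$. If $h\le0$ on $[0,1]$, then $\Lambda\pi\le-c\|\pi\|$.*
2. *If $h$ does not rise and $|\Lambda\pi|\le c\|\pi\|$, then $\Lambda(\pi')\le-c\|\pi\|$.*

*Proof.* Otherwise one of the claims has counterexamples $(\pi_i,h_i)$ with $\|\pi_i\|=1$ and constants $c_i\to0$. Along a subsequence, both $\pi_i$ and $h_i$ converge uniformly to a polynomial $\pi\ne0$.

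For the first half of (1), the limit satisfies $\pi\ge0$ on $[0,1]$ and $\Lambda\pi\le0$, which is impossible. The second half is symmetric.

For (2), the limit does not rise, $\Lambda\pi=0$ and $\Lambda(\pi')\ge0$. Since $\Lambda\pi=0$, the polynomial $\pi$ takes both signs on $(0,1)$. So there is $s_0\in(0,1)$ with $\pi\ge0$ on $[0,s_0]$ and $\pi\le0$ on $[s_0,1]$. Using $\Lambda\pi=0$ again,
$$
(1-s_0)\int_0^1\pi(s)\,ds=\int_0^1(s-s_0)\,\pi(s)\,ds<0 .
$$
Integration by parts gives $\Lambda(\pi')=-\pi(0)+\int_0^1\pi<0$, a contradiction. ∎

For $k,N\in\mathbb N$ and $\tau>0$, put $D=\rho^{-k}\mathcal L$ and define
$$
\mathcal T_{k,N,\tau}B=\rho^{N(k+1)}\sum_{j=0}^N\frac{\tau^j}{(j+2)!}\,D^jB . \tag{2}
$$
This linear operator maps polynomials to polynomials, because
$$
D\big(p/\rho^{i}\big)=(\rho\,\mathcal Lp-i\,p\,\mathcal L\rho)\big/\rho^{i+k+1}. \tag{3}
$$

**Theorem 5 (Regularization).** *Let $B$ be an invariant barrier certificate. Choose $k$ large enough, then $N$ large enough, and then $\tau>0$ small enough. Then $V=\mathcal T_{k,N,\tau}B$ has degree at most $\deg B+2N(k+1)$ and satisfies:*

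1. *$V\le0$ on $\{B\le0\}$, and $V>0$ on $\mathcal X_u$;*
2. *$\mathcal LV\le\kappa\rho^k|V|$ on $\mathbb R^n$, for some $\kappa>0$;*
3. *at each zero $x$ of $V$, either $\mathcal LV(x)<0$ or $B$ vanishes on the whole trajectory of $x$.*

*In particular, $V$ is a first-order barrier certificate.*

*Proof.* Put $S=\{B\le0\}$ and $d=\deg B$. The constants $C_0,C_1,C_2$ below do not depend on $x$ or $\tau$.

*Step 1: slow the flow down.* Apply Theorem 2(2) to $1/\operatorname{dist}(\cdot,S)$ on $\mathcal X_u$. This gives $c_0>0$ and $\beta\in\mathbb N$ with
$$
\operatorname{dist}(x,S)\ge c_0\,\rho(x)^{-\beta}\qquad(x\in\mathcal X_u).
$$
Take any $k$ with $2k\ge\deg f+2\beta$. The field $g=\rho^{-k}f$ satisfies $\|g\|\le C_0\rho^{-\beta}\le C_0$, so its flow $\psi_t$ is defined for all times. Its Lie derivative is $D$. It has the same oriented trajectories as $f$, so $S$ is invariant for $g$.

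For $0\le t\le1/C_0$ we have $\|\psi_t(x)-x\|\le1$, and hence $\rho(x)\le3\rho(\psi_t(x))$. It follows that $\|\psi_t(x)-x\|\le3^\beta C_0\,t\,\rho(x)^{-\beta}$ for these $t$. So there is $\tau_1\in(0,1]$ such that
$$
B(\psi_t(x))>0\qquad(x\in\mathcal X_u,\ 0\le t\le\tau_1). \tag{4}
$$

*Step 2: find a relation with bounded coefficients.* Let $A$ be the ring of functions $p/\rho^i$ with $\deg p\le2i$. As an $\mathbb R$-algebra it is generated by the bounded functions $1/\rho$, $x_i/\rho$ and $x_ix_j/\rho$. So $A$ is Noetherian and its elements are bounded.

Define the degree of $p/\rho^i$ to be $\deg p-2i$. By (3) and the choice of $k$, the operator $D$ does not raise the degree. This proves the bound on $\deg V$, and shows that $\rho^{-d}D^jB\in A$ for all $j$. The ideals of $A$ generated by the first $N+1$ of these elements stabilize. Hence, for every large $N$,
$$
D^{N+1}B=\sum_{j=0}^N\alpha_j\,D^jB\qquad\text{with bounded }\alpha_j\in A . \tag{5}
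$$
Fix such an $N$, and let $c$ be the constant of Lemma 3.

*Step 3: approximate uniformly by Taylor polynomials.* Let $x\in\mathbb R^n$ and $0<\tau\le\tau_1$. Put $h(s)=B(\psi_{\tau s}(x))$, and let $\pi$ be its Taylor polynomial of order $N$ at $0$. Since $h^{(j)}(s)=\tau^j(D^jB)(\psi_{\tau s}(x))$, relation (5) gives
$$
|h^{(N+1)}(s)|\le C_1\tau\max_{j\le N}|h^{(j)}(s)| .
$$
By Grönwall's inequality for $(h,h',\dots,h^{(N)})$, this maximum is at most $e^{1+C_1}\|\pi\|$ on $[0,1]$. So $|h^{(N+1)}|\le C_2\tau\|\pi\|$ there. Now take $\tau$ so small that $C_2\tau\le c/2$. Then, for every $x$,
$$
|h^{(N+1)}|\le\tfrac c2\|\pi\|\quad\text{and}\quad|h-\pi|\le\tfrac c2\|\pi\|\qquad\text{on }[0,1]. \tag{6}
$$
These errors are relative to $\|\pi\|$. They stay under control near points where all Lie derivatives of $B$ vanish.

*Step 4: apply the averaging lemma.* Let $u=\sum_{j\le N}\tau^jD^jB/(j+2)!$. Then
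$$
u(x)=\Lambda\pi,\qquad \tau Du(x)=\Lambda(\pi')+\frac{h^{(N+1)}(0)}{(N+2)!}. \tag{7}
$$
If $x\in S$, then $h\le0$, so $u(x)\le0$ by Lemma 3(1). If $x\in\mathcal X_u$, then $h>0$ by (4), so $u(x)\ge c\|\pi\|\ge c\,h(0)>0$. This proves claim 1.

For every $x$, the function $h$ does not rise, because $S$ is invariant. If $|u(x)|\le c\|\pi\|$, then Lemma 3(2), (6) and (7) give
$$
\tau Du(x)\le-\tfrac c2\|\pi\| . \tag{8}
$$
Otherwise (6) and (7) give $\tau Du(x)\le\|\pi\|\sum_j\frac1{(j+2)!}\le\|\pi\|\le|u(x)|/c$. In both cases $Du\le|u|/(c\tau)$.

With $M=N(k+1)$ we have $V=\rho^Mu$, and so
$$
\mathcal LV=\rho^k\Big(\rho^MDu+M\,\frac{D\rho}{\rho}\,V\Big).
$$
The function $D\rho/\rho$ lies in $A$ and is therefore bounded. Claim 2 follows.

Finally let $V(x)=0$. If $\pi\ne0$, then (8) gives $\mathcal LV(x)<0$. If $\pi=0$, then $h=0$ on $[0,1]$ by (6), and by analyticity $B$ vanishes on the whole trajectory. This proves claim 3. ∎

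## 6. Complete synthesis via BMIs

### 6.1. Encoding the first-order condition

Let $y$ be a new scalar variable and let $r\ge1$ be an integer. The *first-order constraints of level $r$* on a polynomial $V$ are
$$
(\sigma_1-\sigma_2\mathcal I)(1-y^2V)+\sigma_3\mathcal I-1\in\Sigma[x,y], \tag{9}
$$
$$
q\,(r\rho^rV-\mathcal LV)-\sigma V\in\Sigma[x], \tag{10}
$$
$$
(\sigma_4-\sigma_5\,\mathcal U)\,V+\sigma_6\,\mathcal U-1\in\Sigma[x]. \tag{11}
$$
The multipliers $\sigma_1,\sigma_2,\sigma_3\in\Sigma[x,y]$ and $q,\sigma,\sigma_4,\sigma_5,\sigma_6\in\Sigma[x]$ have degree at most $4r$. We exclude $q=0$ by the linear constraint $\int_{[0,1]^n}q=1$.

Each expression is affine in $V$ for fixed multipliers, and affine in the multipliers for fixed $V$. For any template, the Gram matrix representation therefore turns (9)–(11) into a BMI of the form treated in [1]. We call it the *first-order BMI of level $r$*.

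**Lemma 4 (Lossless encoding).** *If $V$ satisfies (9)–(11) at some level, then $V$ is a first-order barrier certificate. Conversely, a first-order barrier certificate satisfies (9)–(11) at all large levels.*

*Proof.* We have $V\le0$ on $\mathcal X_0$ exactly when $\{(x,y):-\mathcal I\ge0,\ y^2V-1\ge0\}$ is empty. We have $V>0$ on $\mathcal X_u$ exactly when $\{-\mathcal U\ge0,\ -V\ge0\}$ is empty. By Theorem 3(1), these statements are equivalent to (9) and (11) with multipliers of some degree.

Suppose that (10) holds. Then $\mathcal LV\le r\rho^rV$ wherever $V>0$ and $q>0$. As $\{q>0\}$ is dense, the inequality holds on the closure of $\{V>0\}$. Any other zero of $V$ is a local maximum, where $\mathcal LV=0$. So the growth condition holds.

Conversely, let $g=\kappa\rho^kV-\mathcal LV$ be non-negative on $\{V\ge0\}$. Theorem 3(2) gives $pg=g^{2l}+p'$ with $p,p'\in\Sigma[x]+\Sigma[x]V$. This set is closed under sums and products.

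If $p\ne0$, let $q$ be the normalized multiple of $p^2$. Then $qg\in\Sigma[x]+\Sigma[x]V$. If $p=0$, then $g$ vanishes on the non-empty open set $\{V>0\}$. So $g=0$, and the same conclusion holds with $q=1$.

Thus $qg-\sigma V\in\Sigma[x]$ for some $\sigma\in\Sigma[x]$. For $r\ge\max\{k,\kappa\}$ the polynomial $r\rho^r-\kappa\rho^k$ is SOS. Replacing $\sigma$ by $\sigma+q\,(r\rho^r-\kappa\rho^k)$ gives (10), and the degree bound $4r$ holds for large $r$. ∎

We can now state the main result. Since $\mathcal T_{k,N,\tau}$ is linear, it maps a template to a template with the same parameters.

**Theorem 6 (Completeness).** *Consider any polynomial system, with initial and unsafe sets as in Section 3.*

1. *Every solution of a first-order BMI, for any template and level, is an invariant barrier certificate.*
2. *Let $\bar a$ be any valid parameter of any template $B(a,x)$. There are $k,N\in\mathbb N$ and a rational $\tau>0$ such that, at all large levels, the first-order BMI for the template $\mathcal T_{k,N,\tau}B(a,x)$ has a solution with $a=\bar a$.*

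*Consequently, an invariant barrier certificate exists if and only if, for some $r$, the first-order BMI of level $r$ is feasible for the template of all polynomials of degree at most $r$.*

*Proof.* Part 1 follows from Lemmas 4 and 2. For part 2, apply Theorem 5 to $B(\bar a,\cdot)$ with a rational $\tau$, and then apply Lemma 4. The resulting polynomial has degree at most $r$ for large $r$, which gives the last statement. ∎

### 6.2. Staying within a given template

Theorem 6 changes the template. If the certificate must be an instance of $B(a,x)$ itself, we use Theorem 4 instead. Let $d\ge2$ bound the degree of the template in $x$. The *exact BMI of level $r$* consists of (9) and (11) with $V=B(a,x)$, together with
$$
\sigma_i'\,(1-y^2\mathcal L^iB)+\sum_{j<i}v_{i,j}\,\mathcal L^jB-1\in\Sigma[x,y],\qquad 1\le i\le(d-1)^n+1 . \tag{12}
$$
Here $\sigma_i'\in\Sigma[x,y]$ and $v_{i,j}\in\mathbb R[x,y]$ have degree at most $4r$. No Gröbner basis is needed to set up these constraints.

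**Theorem 7 (Exact encoding).** *Every solution of an exact BMI has a valid parameter. There is a computable level $r^*$, depending only on $n$ and the degrees of the data, such that for every $r\ge r^*$ each valid parameter extends to a solution of level $r$.*

*Proof.* The $i$-th clause of the consecution condition holds exactly when
$$
\{(x,y): B=\dots=\mathcal L^{i-1}B=0,\ y^2\mathcal L^iB-1\ge0\}
$$
is empty. By Theorem 3(1) this is equivalent to the $i$-th constraint in (12). The initial and separation conditions are handled as in Lemma 4. The degree bound in Theorem 3(1) does not depend on the coefficients, so one level $r^*$ serves all $a$. Theorem 4 completes the proof. ∎

Suppose now that $f,\mathcal I,\mathcal U$ and the template have rational coefficients. Let $\mathcal A_r\subset\mathbb R^m$ be the finite set of points whose coordinates are roots of non-zero integer polynomials of degree and height at most $r$.

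**Algorithm 1.** For $r=1,2,\dots$:

1. For each $a\in\mathcal A_r$, fix $a$ in the exact BMI of level $r$. If the resulting linear matrix inequality (LMI) is feasible, return $a$ and the multipliers.
2. Describe the feasible set of the exact BMI of level $r^*$ by polynomial inequalities, using principal minors. If Theorem 3(1) certifies its emptiness with multipliers of degree at most $r$, return $\bot$.

The test in step 2 is also an LMI feasibility problem [13]. All LMIs are to be decided in exact arithmetic.

**Theorem 8 (Termination).** *Algorithm 1 always terminates. It returns a valid parameter if the template has one, and $\bot$ otherwise.*

*Proof.* Both outputs are correct by Theorem 7. The same theorem shows that the valid parameters form a semi-algebraic set defined over $\mathbb Q$. If this set is non-empty, it contains a real algebraic point by the Tarski–Seidenberg principle, so step 1 eventually succeeds. If it is empty, step 2 eventually succeeds by Theorem 3(1). ∎

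## 7. Sharpness of the results

One would like Theorem 6 to hold for the original sufficient condition of [1, Section 4.2]. That condition requires $-\mathcal LV+vV$ to be SOS for a polynomial $v$. Constraint (10) with $q=1$ has the same form. The next theorem shows that this stronger statement is false, even on a compact domain.

**Theorem 9 (Incompleteness of polynomial multipliers).** *For Example 1, there are no polynomials $V,v$ with $V\le0$ on $\mathcal X_0$, $V>0$ on $\mathcal X_u$, and $\mathcal LV\le vV$ on the ball $\|x\|\le2$.*

*Proof.* Suppose that they exist. Along every trajectory segment in the ball,
$$
V(x(t))\le V(x(0))\exp\int_0^tv(x(s))\,ds . \tag{13}
$$
As $V\ne0$ and $\mathcal X_0$ has non-empty interior, $V(x^0)<0$ for some $x^0\in\mathcal X_0$. By Section 2, the trajectory of $x^0$ satisfies $R\le\frac34x_3^2$, and $x_3\le5/4$ decreases to $0$. So it stays in the ball and converges to the origin. By (13), $V(0)\le0$.

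Let $w$ be one of the three vectors
$$
(1,0,0),\qquad(0,1,0),\qquad(-1,-1,0).
$$
Each lies in $\mathcal X_u$ and satisfies $f(sw)=s^2w$. Every point $sw$ with $0<s\le1$ therefore flows to $w$. By (13), the polynomial $g(s)=V(sw)$ is positive on $(0,1]$. Hence $V(0)=0$, and $g$ vanishes at $0$ to some order $\mu\ge1$. The inequality $\mathcal LV\le vV$ now gives
$$
v(sw)\ge s^2g'(s)/g(s)=\mu s+O(s^2)\qquad(s\downarrow0).
$$
Thus $v(0)\ge0$. If $v(0)=0$, then $\langle\nabla v(0),w\rangle\ge1$ for all three vectors $w$. This is impossible, since their sum is zero.

So $v(0)>0$. Then (13) forces $V\to-\infty$ along the trajectory of $x^0$, although that trajectory converges to the origin. This is a contradiction. ∎

The regularization in Theorem 5 may enlarge the invariant set. This cannot be avoided.

**Proposition 1 (The invariant set cannot always be kept).** *Let $f=(1,0)$ and $B=x_2^8-x_1(x_1+x_2^2)^2$. Then $S=\{B\le0\}$ is invariant, but no polynomial $V$ with $\{V\le0\}=S$ satisfies the growth condition.*

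*Proof.* We have $B>0$ for $x_1<0$, and $B$ decreases in $x_1$ for $x_1\ge0$. So $S$ is invariant.

The polynomial $B$ is irreducible. Otherwise, as a cubic in $x_1$ with constant leading coefficient, it would have a root $p\in\mathbb R[x_2]$, so that $p\,(p+x_2^2)^2=x_2^8$. But the degree of the left side is at most $6$ or is divisible by $3$.

Suppose that $V$ exists. It vanishes on the boundary of $S$, which is an infinite subset of $\{B=0\}$. By Bézout's theorem, $B$ divides $V$. Put $V_\varepsilon(s)=V(\varepsilon^2s,\varepsilon)$. Since
$$
B(\varepsilon^2s,\varepsilon)=\varepsilon^6\big(\varepsilon^2-s(s+1)^2\big),
$$
the polynomial $V_\varepsilon$ has a complex root that tends to $-1$ as $\varepsilon\downarrow0$. On $[-1,0)$ we have $V_\varepsilon>0$, and the growth condition gives $V_\varepsilon'\le C\varepsilon^2V_\varepsilon$ there.

A limit point of $V_\varepsilon/\|V_\varepsilon\|$ is thus a non-zero polynomial that vanishes at $-1$ and is non-negative and non-increasing on $[-1,0]$. No such polynomial exists. ∎

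Finally, strict validity is a real restriction, and Algorithm 1 must be able to return irrational numbers.

**Proposition 2 (No rational certificate).** *Let $\dot x=-(x^2-2)^2$, $\mathcal X_0=[2,3]$ and $\mathcal X_u=[-2,-1]$. Then $\sqrt2-x$ is an invariant barrier certificate, but no polynomial in $\mathbb Q[x]$ is one. In particular, no template with rational coefficients has a strictly valid parameter.*

*Proof.* The set $[\sqrt2,\infty)$ is invariant, which proves the first claim. Let $V$ be any invariant barrier certificate. The trajectory from $2$ converges to $\sqrt2$, so $V(\sqrt2)\le0$. Every point of $(-1,\sqrt2)$ flows into $\mathcal X_u$, so $V>0$ on that interval. Hence $V(\sqrt2)=0$. But $V(-\sqrt2)>0$, so $V\notin\mathbb Q[x]$. The last claim follows because every non-empty open set of parameters contains a rational point. ∎

## 8. Related work

Characterizations of invariance by higher-order Lie derivatives go back to Liu, Zhan and Zhao [5]. They underlie the condition of Wang et al. [1], the decision procedures of Ghorbal and Sogokon [14], and the complete axiomatizations of Platzer and Tan [15] and of Panja and Platzer [16]. These works obtain the order from a chain of ideals, and relation (5) is the same Noetherian idea applied to a ring of bounded functions. Novikov and Yakovenko [17] bound the length of such chains. Multiplicity estimates such as Gabrielov's [18] give an order that is singly exponential in $n$. Both bounds concern polynomial fields and grow with their degree. Theorem 4 instead reduces the question to Gwoździewicz's inequality [8], in which the field plays no role. Square-free reduction has been studied for proof rules on algebraic sets by Ghorbal, Sogokon and Platzer [19].

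For a fixed template, completeness by quantifier elimination is already known [5]. The Positivstellensatz has been used to verify given barrier functions, for example by Clark [20], and Section 6.2 is a direct application of it once Theorem 4 is available. Wu et al. [21] extend the sufficient and the necessary SOS encodings to unbounded domains. Their completeness is relative to exponential-type certificates. By Theorem 9, Example 1 has no polynomial certificate of that type.

Ratschan's converse theorem [22] assumes robust safety, and Platzer and Qian [23] axiomatize robust safety over bounded time. Mestres and Cortés [24] prove converse theorems for continuously differentiable control barrier functions. Theorem 5 starts from a polynomial invariant, allows zero robustness margin and returns a polynomial. Averaging along trajectories is a familiar device in converse Lyapunov theory. Combinations of Lie derivatives also occur in high-order control barrier functions [25], where they serve to handle a high relative degree.

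## 9. Conclusion

Every safety proof by a polynomial sub-level invariant can be replaced by a first-order barrier certificate, and one hierarchy of BMIs recognizes exactly these certificates. A denominator is necessary, and in general the invariant set must be enlarged. If the polynomial is to be kept, the optimal order of Lie derivatives is $\Theta(d^n)$ for fixed $n$, uniformly over all smooth vector fields.

We have not determined $\ell(n,d)$ exactly for $d\ge4$, nor given explicit bounds on $k$, $N$ and $\tau$ in Theorem 5. The BMIs remain non-convex, and Algorithm 1 is an exhaustive search. Evolution domains and discrete transitions are not treated here.

## References

[1] Q. Wang, M. Chen, B. Xue, N. Zhan, J.-P. Katoen, Encoding inductive invariants as barrier certificates: synthesis via difference-of-convex programming, Inform. and Comput. 289 (2022); arXiv:2209.09703.

[2] S. Prajna, A. Jadbabaie, Safety verification of hybrid systems using barrier certificates, HSCC 2004.

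[3] H. Kong, F. He, X. Song, W. N. N. Hung, M. Gu, Exponential-condition-based barrier certificate generation for safety verification of hybrid systems, CAV 2013.

[4] Z. Yang, W. Lin, M. Wu, Exact safety verification of hybrid systems based on bilinear SOS representation, ACM Trans. Embed. Comput. Syst. 14 (2015).

[5] J. Liu, N. Zhan, H. Zhao, Computing semi-algebraic invariants for polynomial dynamical systems, EMSOFT 2011.

[6] R. M. Redheffer, The theorems of Bony and Brezis on flow-invariant sets, Amer. Math. Monthly 79 (1972).

[7] J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry, Springer, 1998.

[8] J. Gwoździewicz, The Łojasiewicz exponent of an analytic function at an isolated zero, Comment. Math. Helv. 74 (1999) 364–375.

[9] H. Lombardi, D. Perrucci, M.-F. Roy, An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem, Mem. Amer. Math. Soc. 263 (2020).

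[10] J. Kollár, An effective Łojasiewicz inequality for real polynomials, Period. Math. Hungar. 38 (1999); arXiv:math/9904161.

[11] A. Taly, A. Tiwari, Deductive verification of continuous dynamical systems, FSTTCS 2009.

[12] S. Karlin, Total Positivity, Vol. I, Stanford University Press, 1968.

[13] P. A. Parrilo, Semidefinite programming relaxations for semialgebraic problems, Math. Program. 96 (2003).

[14] K. Ghorbal, A. Sogokon, Characterizing positively invariant sets: inductive and topological methods, J. Symbolic Comput. 113 (2022).

[15] A. Platzer, Y. K. Tan, Differential equation invariance axiomatization, J. ACM 67 (2020).

[16] P. Panja, A. Platzer, Complete semialgebraic invariance axiomatization: topological properties, arXiv:2612.13161.

[17] D. Novikov, S. Yakovenko, Trajectories of polynomial vector fields and ascending chains of polynomial ideals, Ann. Inst. Fourier 49 (1999).

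[18] A. Gabrielov, Multiplicity of a zero of an analytic function on a trajectory of a vector field, in: The Arnoldfest, Fields Inst. Commun. 24, 1999.

[19] K. Ghorbal, A. Sogokon, A. Platzer, A hierarchy of proof rules for checking positive invariance of algebraic and semi-algebraic sets, Comput. Lang. Syst. Struct. 47 (2017).

[20] A. Clark, A semi-algebraic framework for verification and synthesis of control barrier functions, arXiv:2209.00081.

[21] H. Wu, S. Feng, T. Gan, J. Wang, B. Xia, N. Zhan, On completeness of SDP-based barrier certificate synthesis over unbounded domains, FM 2024; arXiv:2312.15416.

[22] S. Ratschan, Converse theorems for safety and barrier certificates, IEEE Trans. Automat. Control 63 (2018).

[23] A. Platzer, L. Qian, Differential equation inductive robustness axiomatization, arXiv:2606.18685.

[24] P. Mestres, J. Cortés, Converse theorems for certificates of safety and stability, arXiv:2406.14823.

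[25] W. Xiao, C. Belta, High-order control barrier functions, IEEE Trans. Automat. Control 67 (2022) 3655–3662.
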